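\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\isdef}{\stackrel{\text{\tiny def}}{=}}

\title{Growth of the Widom factors of extremal polynomials on conformal Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E\subset\C$ be a conformal Cantor repeller with equilibrium measure $\omega$. We prove that every monic polynomial $P$ of every degree $n$ satisfies
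$$
\max_E|P|\ge c\,n^{\alpha}\capa(E)^n\,,\qquad c,\alpha>0\,,
$$
unless an iterate of the underlying map multiplies $\omega$ by a constant on an open piece of $E$. A similar bound holds for the polynomials orthogonal with respect to $\omega$. The result applies to strongly separated self-similar sets in the plane and to limit sets of Schottky groups. It also characterizes the polynomials among the hyperbolic rational maps with a Cantor Julia set. The main tool is a quantitative uniqueness theorem for harmonic functions vanishing on $E$, which rules out arithmetic resonances of the harmonic measure in all degrees.
\end{abstract}

\section{Introduction and statement of the main results}\label{sec:intro}

We begin with the notation. For a compact set $E\subset\C$ of positive logarithmic capacity $\capa(E)$ and with connected complement, $\Omega\isdef\overline{\C}\setminus E$ is that complement, $G$ is its Green function with pole at infinity, and $\omega$ is the equilibrium measure of $E$, that is, the harmonic measure of $\Omega$ at infinity. We write $\Delta(z,r)$ for the open disc of radius $r$ centered at $z$, and $\D\isdef\Delta(0,1)$. The iterates of a map $f$ are denoted by $f^k$.

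The \emph{Widom factors} of $E$ are
$$
W_{n,p}(E)\isdef\min_{P(z)=z^n+\cdots}\frac{\|P\|_{L^p(\omega)}}{\capa(E)^n}\,,\qquad
W_n(E)\isdef\min_{P(z)=z^n+\cdots}\frac{\max_E|P|}{\capa(E)^n}\,.
$$
The second minimum is attained by the Chebyshev polynomial of $E$, and the first one, for $p=2$, by the monic orthogonal polynomial with respect to $\omega$. Classical theorems of Faber, Fekete and Szeg\H{o} give $W_n\ge1$ and $W_n^{1/n}\to1$.

Widom \cite{Widom} showed that $W_n$ is bounded for finite systems of smooth curves and arcs. Christiansen, Simon and Zinchenko \cite{CSZ} proved the same for real sets satisfying the Parreau--Widom condition. A converse was obtained in \cite{CSYZ} under the assumption that the harmonic measures of the pieces of $E$ are rationally independent. For suitably constructed thin Cantor sets, $W_n$ can grow at any subexponential rate \cite{GH}; see also \cite{Alpan}.

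Much less is known for the Cantor sets that occur in geometry and dynamics. For uniformly perfect subsets of the line, Andrievskii \cite[Theorem 3]{And} proved that
\begin{equation}\label{upper}
W_n(E)=\mathcal O(n^{\beta})\quad\text{for some }\beta>0\,.
\end{equation}
The survey \cite[Section 2]{Review} records as unknown whether $W_n$ is bounded for the middle-third Cantor set; related problems are collected in \cite{AG}. Polynomial Julia sets show that the growth may depend strongly on the arithmetic of $n$. For the Julia set of $(z-\lambda)^2$, $\lambda>2$, the factors $W_{2^k}$ are constant while $W_{2^k-1}\to\infty$ (Barnsley, Geronimo and Harrington, see \cite{Review}). Lower bounds along special degrees for other polynomial Julia sets are given in \cite{Bayraktar}.

In this paper we ask when the Widom factors grow along the \emph{whole} sequence of degrees. A Cantor set $E\subset\C$ is a \emph{conformal Cantor repeller} for a map $f$, holomorphic in a neighborhood $V$ of $E$, if
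\begin{itemize}
\item $f(E)=E$ and $f^{-1}(E)\cap V=E$;
\item $|(f^k)'|>1$ on $E$ for some $k\geq 1$;
\item $f$ is topologically mixing on $E$.
\end{itemize}
By Koebe's distortion theorem such a set is uniformly perfect, so it has positive capacity and is regular for the Dirichlet problem \cite{Pom}. We call the repeller \emph{exceptional} if there are $k\ge1$, $q>1$, and a nonempty relatively open set $O\subset E$ on which $f^k$ is injective, such that
\begin{equation}\label{exceptional}
\omega(f^k(X))=q\,\omega(X)\quad\text{for all Borel sets }X\subset O\,.
\end{equation}

\begin{theorem}\label{thm:main}
Let $E$ be a conformal Cantor repeller which is not exceptional. There exist $c,\alpha>0$ such that for every $n\ge1$,
\begin{equation}\label{main}
W_n(E)\ge c\,n^\alpha\qquad\text{and}\qquad W_{n,p}(E)\ge\left(c\,n^\alpha\right)^{1-1/p}\,,\quad 1<p<\infty\,.
\end{equation}
\end{theorem}

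For the three classical families of repellers we can decide exactly when \eqref{exceptional} occurs.

\begin{theorem}\label{thm:classes}
The following compact subsets of $\C$ are non-exceptional conformal Cantor repellers, and hence satisfy \eqref{main}:
\begin{enumerate}
\item[(i)] every self-similar set $E=S_1(E)\cup\dots\cup S_r(E)$, $r\ge2$, where the union is disjoint and $S_i(z)=\lambda_iz+b_i$, $0<|\lambda_i|<1$;
\item[(ii)] every bounded limit set of a Schottky group of rank at least $2$;
\item[(iii)] every bounded and totally disconnected Julia set of a hyperbolic rational map which is not a polynomial.
\end{enumerate}
\end{theorem}

The restriction in \emph{(iii)} cannot be dropped, and this gives a rigidity statement.

\begin{corollary}\label{cor:rigidity}
Let $f$ be a hyperbolic rational map of degree at least $2$ whose Julia set $E$ is bounded and totally disconnected. The following are equivalent:
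\begin{enumerate}
\item[(a)] $f$ is a polynomial;
\item[(b)] $\liminf_{n\to\infty}W_n(E)<\infty$;
\item[(c)] $\liminf_{n\to\infty}\log W_n(E)/\log n=0$.
\end{enumerate}
\end{corollary}

On the real line we obtain the exact order of $\log W_n$. Let $a_1,a_2,\dots$ be the off-diagonal entries of the Jacobi matrix of $\omega$.

\begin{corollary}\label{cor:real}
If $E\subset\R$ is a non-exceptional conformal Cantor repeller, for instance the middle-third Cantor set, then there are $c,C,\alpha,\beta>0$ such that for all $n\ge1$,
$$
c\,n^{\alpha/2}\le\frac{a_1a_2\cdots a_n}{\capa(E)^n}\le W_n(E)\le C\,n^\beta\,.
$$
\end{corollary}

\begin{remark}
Since \cite{Widom} it has been known that $W_n$ is governed by the numbers $n\,\omega(X)$ modulo $1$, where $X$ runs over the pieces of $E$. By Dirichlet's theorem, for any finite collection of pieces there are infinitely many $n$ that make all these numbers almost integral. Thus even rational independence of the harmonic measures would not by itself exclude resonant degrees. We use instead the pieces of harmonic measure between $n^{-1}$ and $n^{-1+\delta}$, and we make no arithmetic assumption.
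\end{remark}

\begin{remark}
The proof uses compactness and gives no numerical value for $\alpha$. Apart from polynomial Julia sets, we make no claim about exceptional repellers.
\end{remark}

Section \ref{sec:green} contains the basic properties of harmonic functions vanishing on $E$. In Section \ref{sec:resonance} we show that, for every large $n$, a typical point of $E$ belongs to about $\log n$ pieces $X$ for which $n\,\omega(X)$ is far from the integers. Section \ref{sec:norms} converts this into the results stated above.

\section{Green function and harmonic measure for $E$}\label{sec:green}

From now on $E$ is a conformal Cantor repeller. Positive constants $c$, $C$ may change from line to line. They depend only on $E$, $f$, and the parameter $L$ when it is present.

We first modify $G$ in the case when $E$ lies on curves. Call $E$ \emph{flat} if some nonempty relatively open subset of $E$ is contained in a regular analytic arc. By mixing, every point of $E$ then has such a neighborhood in $E$. An antiholomorphic germ at a point of $E$ is determined by its values on $E$. Therefore the Schwarz reflections in these arcs define an anticonformal involution $\sigma$ of a neighborhood of $E$, which fixes $E$ pointwise and commutes with $f$ near $E$. Put
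$$
g\isdef\begin{cases}\frac12\,(G+G\circ\sigma)\,,&\text{if $E$ is flat},\\ G\,,&\text{otherwise}.\end{cases}
$$
In both cases $g$ is continuous near $E$, vanishes on $E$, is positive and harmonic off $E$, and has Riesz measure $\omega$. A function $h$ is called \emph{even} if $h\circ\sigma=h$ near $E$; if $E$ is not flat, all functions are considered even. We have the following property:
\begin{equation}\label{unique}
\begin{gathered}
\text{an even real function that is harmonic in a full neighborhood}\\
\text{of a point of $E$, and vanishes on $E$, is zero near that point.}
\end{gathered}
\end{equation}
Indeed, in the flat case the function vanishes on the arc, so it is also odd. In the other case, the zero set of a nonzero harmonic function consists of regular analytic arcs away from isolated points, and this would make $E$ flat.

Next we recall the symbolic description of $E$. Take a small $\varepsilon$-neighborhood of $E$ in a conformal metric expanded by $f$, and fill in the holes of its components, which are small because $E$ is totally disconnected. We obtain disjoint bounded simply connected domains $D_1,\dots,D_m$ that cover $E$, meet $E$, and are relatively compact in the domain of $g$. The inverse branches of $f$ on these domains that send $E$ into $E$ form a finite family of univalent maps
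$$
\phi_a:D_{t(a)}\to D_{i(a)}\,,\qquad a\in\cA\,.
$$
Their images are disjoint and relatively compact in the respective $D_{i(a)}$.

A \emph{word} of length $|u|=k$ is a string $u=a_1\dots a_k$ with $t(a_j)=i(a_{j+1})$. It goes from $i(u)\isdef i(a_1)$ to $t(u)\isdef t(a_k)$. All concatenations below are assumed to be words. We set
$$
\phi_u\isdef\phi_{a_1}\circ\dots\circ\phi_{a_k}\,,\quad D_u\isdef\phi_u(D_{t(u)})\,,\quad E_u\isdef E\cap D_u\,,\quad\omega(u)\isdef\omega(E_u)\,.
$$
For $x\in E$, let $x|k$ be the word $u$ of length $k$ with $x\in E_u$. Using mixing, fix $\ell_0$ such that any two indices are joined by a word of length $\ell_0$, and at least two such words start at each index.

Let $\psi_j:\D\to D_j$ be a conformal map, and choose $r_0<r_1<1$ so that $\psi_j(\Delta(0,r_0))$ contains $\overline{D_a}$ whenever $i(a)=j$. Define
$$
A_j\isdef\psi_j(\{r_0<|\zeta|<1\})\,,\qquad\Gamma_j\isdef\psi_j(\{|\zeta|=r_1\})\,,
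$$
and $A_u\isdef\phi_u(A_{t(u)})$, $\Gamma_u\isdef\phi_u(\Gamma_{t(u)})$. The annulus $A_u$ lies in $\Omega$ and separates $E_u$ from the rest of $E$. All pairs $(A_u,\Gamma_u)$ are conformally equivalent, so Harnack's inequality holds on $\Gamma_u$ with a constant independent of $u$.

Let $\cH_j$ be the space of real even continuous functions on $D_j$ that are harmonic in $D_j\setminus E$ and vanish on $E$. If $h\in\cH_{i(u)}$, then $h\circ\phi_u\in\cH_{t(u)}$. For $h\in\cH_j$ we define the norm and the flux
$$
\|h\|\isdef\max_{\Gamma_j}|h|\,,\qquad\cF(h)\isdef\frac1{2\pi}\int_{\Gamma_j}\frac{\partial h}{\partial\nu}\,ds\,,
$$
where $\nu$ is the outer normal. By the maximum principle,
\begin{equation}\label{maxprinciple}
|h|\le\|h\|\quad\text{and}\quad|h|\le C\|h\|\,g\qquad\text{inside }\Gamma_j\,.
\end{equation}
If $h\ge0$ inside $\Gamma_j$, then $h$ is subharmonic there and $\cF(h)\geq 0$ is its Riesz mass. In particular, $\cF(g\circ\phi_u)=\omega(u)>0$. If $h\ge0$ in $D_j$, then Harnack's inequality and the maximum principle give $h\asymp\|h\|\,g$ inside $\Gamma_j$, whence $\cF(h)\asymp\|h\|$. Thus the functions
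$$
g_u\isdef\frac{g\circ\phi_u}{\omega(u)}\in\cH_{t(u)}
$$
satisfy $\cF(g_u)=1$, and $g_u\asymp g$ inside $\Gamma_{t(u)}$. Since $\omega(uv)=\omega(u)\,\cF(g_u\circ\phi_v)$, we get
\begin{equation}\label{quasi}
\omega(uv)\asymp\omega(u)\,\omega(v)\,.
\end{equation}
Together with the choice of $\ell_0$, this gives $Q>1$ and $\theta\in[e^{-1},1)$ such that
\begin{equation}\label{decay}
\omega(ua)\ge\omega(u)/Q\quad(a\in\cA)\,,\qquad Q^{-|u|}\le\omega(u)\le C\theta^{|u|}\,.
\end{equation}
Moreover, $D_a$ lies inside $\Gamma_{i(a)}$, so \eqref{maxprinciple} and \eqref{decay} show that $g_u\le C$ in the whole of $D_{t(u)}$.

The next lemma is the boundary Harnack principle of Carleson \cite{Carleson} and Makarov and Volberg \cite{MV}. We include its short proof, increasing $\theta<1$ if necessary.

\begin{lemma}\label{lem:harnack}
For $h\in\cH_j$ the quotient $h/g$ extends continuously to $E\cap D_j$. For every word $u$ starting at $j$,
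\begin{equation}\label{osc}
\osc_{D_u}\frac hg\le C\theta^{|u|}\|h\|\,,\qquad\inf_{D_u}\frac hg\le\frac{\cF(h\circ\phi_u)}{\omega(u)}\le\sup_{D_u}\frac hg\,.
\end{equation}
\end{lemma}

\begin{proof}
For $|u|=1$ the first bound follows from \eqref{maxprinciple}. Suppose that $s\le h/g\le s'$ in $D_u\setminus E$. One of the nonnegative functions $h-sg$ and $s'g-h$ is at least $(s'-s)g/2$ at a point of $\Gamma_u$. By Harnack's inequality it is at least $c(s'-s)g$ on $\Gamma_u$, and hence inside $\Gamma_u$. So the oscillation on each $D_{ua}$ is at most $(1-c)(s'-s)$. This proves the first bound and the continuity. The second assertion follows from the positivity of $\cF$.
\end{proof}

Applying the lemma to $g_u$, we obtain for any word $w$, possibly empty,
\begin{equation}\label{gibbs}
\omega(uvw)=\omega(u)\,\omega(vw)\,\frac{g_u}{g}(x)\left(1+\mathcal O(\theta^{|v|})\right)\,,\qquad x\in D_v\,.
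\end{equation}
Taking $w$ empty and $x=\phi_v(z)$, we also get
\begin{equation}\label{memory}
\|g_{uv}-g_v\|\le C\theta^{|v|}\,.
\end{equation}

\section{Resonance analysis for the harmonic measure}\label{sec:resonance}

\subsection{Local analysis}

Our first aim is to show that a function in $\cH_j$, even if it changes sign, cannot be much smaller than $g$ near a substantial part of $E$. For $L\ge1$ let
$$
\cK_L\isdef\bigcup_{j=1}^m\Bigl\{h\in\cH_j:\ \|h\|=1\,,\ \sup_{D_j}|h|\le L\Bigr\}\,.
$$
This family is compact for locally uniform convergence, by normality and \eqref{maxprinciple}. Evenness passes to the limit because, by unique continuation, the identity $h\circ\sigma=h$ holds in a neighborhood of $E\cap D_j$ independent of $h$.

The following doubling estimate rests on the classical link between the growth of a planar harmonic function and its sign changes (see \cite{NPS} and the references there), and on the length--area principle \cite{Hayman}. Here the function is harmonic only off $E$, and the sign changes are counted on one fixed curve for all scales.

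\begin{lemma}\label{lem:doubling}
For every $L$ there is $L'\ge L$ such that for all $h\in\cK_L$, all words $u$ (possibly empty) and all letters $a$,
\begin{equation}\label{doubling}
\|h\circ\phi_u\|\le L'\,\|h\circ\phi_{ua}\|\,.
\end{equation}
Consequently, $\|h\circ\phi_u\|\ge(L')^{-|u|}$ and $h\circ\phi_u/\|h\circ\phi_u\|\in\cK_{L'}$.
\end{lemma}

\begin{proof}
The last sentence follows from \eqref{doubling} and \eqref{maxprinciple}. For the empty word, \eqref{doubling} follows from compactness and unique continuation, since $D_j\setminus E$ is connected. Let then $h\in\cK_L\cap\cH_j$ and $|u|\ge1$, so that $D_u$ lies inside $\Gamma_j$.

The function $\vartheta\mapsto h(\psi_j(r_1e^{i\vartheta}))$ has maximum modulus $1$ on $\R$ and a uniformly bounded analytic extension to a fixed strip. Hence $h$ has at most $N=N(L)$ zeros on $\Gamma_j$.

Take a disc $\Delta(z_0,4r)\subset D_{t(u)}\setminus E$. Let $F$ be holomorphic in it, with $\Re F=h\circ\phi_u$ and $F(z_0)\in\R$. By unique continuation, $F$ is not constant. We consider only those levels $\tau>0$ for which $F'\ne0$ on $\{|F|=\tau\}$; this excludes countably many values.

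\smallskip
\emph{Step 1. On any simple arc in $\{|F|=\tau\}$ the variation of $\arg F$ is at most $\pi(2N+2)$.}

The argument of $F$ is monotone on such an arc. Suppose that the claim fails, and let $\gamma$ be the image of the arc under $\phi_u$. Then $|h|\le\tau$ on $\gamma$, and there are $2N+2$ consecutive interior points $w_k$ of $\gamma$ at which $h$ takes the values $\pm\tau$ alternately. From each $w_k$ issues a short arc, normal to $\gamma$, on which $F\circ\phi_u^{-1}$ is real and $|h|>\tau$. All these short arcs lie on the same side of $\gamma$.

Every component of $\{|h|>\tau\}$ inside $\Gamma_j$ avoids $E$. By the maximum principle, its closure contains a point of $\Gamma_j$ at which $|h|>\tau$. So each short arc can be prolonged to a simple arc $\gamma_k$ from $w_k$ to $\Gamma_j$ on which, apart from $w_k$, we have $|h|>\tau$. These arcs do not return to $\gamma$, and arcs carrying opposite signs of $h$ are disjoint.

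The interior of $\Gamma_j$ slit along $\gamma$ is an annulus. On its inner boundary, viewed as a circle of prime ends, the signs at the points $w_k$ alternate cyclically. Suppose that two arcs $\gamma_k$, $\gamma_l$ of the same sign meet. Their union then contains an arc from $w_k$ to $w_l$, which cuts off from $\Gamma_j$ one of the two parts of the inner boundary between these points. Each part contains a point $w_i$ of the opposite sign, and its arc $\gamma_i$ could not reach $\Gamma_j$. Thus all the $\gamma_k$ are disjoint, and their endpoints on $\Gamma_j$ come in the same cyclic order as the $w_k$. It follows that $h$ has at least $2N+2$ zeros on $\Gamma_j$, a contradiction.

\smallskip
\emph{Step 2. Doubling on discs.}

Let $M_0$ and $M_1$ be the maxima of $|F|$ on the closed discs with center $z_0$ and radii $r/2$ and $2r$. Let $M_0<\tau<M_1$. On the segment from $z_0$ to a point where $M_1$ is attained, take the first point with $|F|=\tau$, and follow the level curve through it.

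Either this curve reaches $|z-z_0|=3r$, or it is a Jordan curve in $\Delta(z_0,3r)$. In the second case $|F|<\tau$ inside the curve and $|F|>\tau$ just outside it. The curve therefore encloses $z_0$, and hence $\Delta(z_0,r/2)$. In both cases it contains a simple arc of length $r$.

The integral of $|F'/F|$ along this arc is the variation of $\arg F$. By Step 1 and the Cauchy--Schwarz inequality,
$$
r^2\le\pi(2N+2)\int_{\{|F|=\tau\}}\left|\frac F{F'}\right|ds\,.
$$
We integrate against $d\tau/\tau$ over $(M_0,M_1)$. By the coarea formula for $\log|F|$, the resulting double integral is at most the area $16\pi r^2$. Hence $M_1\le CM_0$, and the Borel--Carath\'eodory inequality gives
\begin{equation}\label{discs}
\sup_{\Delta(z_0,2r)}|h\circ\phi_u|\le C\sup_{\Delta(z_0,r)}|h\circ\phi_u|\,.
\end{equation}

Finally, every point of $\Gamma_{t(u)}$ can be joined to a disc lying inside $\Gamma_a$ by a chain of discs of a fixed small radius $r$, with consecutive centers at distance at most $r$, whose fourfold enlargements lie in $D_{t(u)}\setminus E$. The number of discs is bounded independently of $u$. Iterating \eqref{discs} along the chain and using \eqref{maxprinciple}, we obtain \eqref{doubling}.
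\end{proof}

\begin{proposition}\label{prop:small}
For every $L$ there is $\eta>0$ such that for all $h\in\cK_L\cap\cH_j$ and $\varepsilon>0$,
$$
\omega\left\{x\in E\cap D_j:\ \left|\frac hg(x)\right|\le\varepsilon\right\}\le C\varepsilon^\eta\,.
$$
\end{proposition}

\begin{proof}
Suppose first that $h\in\cH_j$ and $h/g=0$ on $E\cap D_j$. By \eqref{osc},
$$
|\cF(h\circ\phi_u)|\le C\|h\|\,\theta^{|u|}\,\omega(u)\,.
$$
For large $s$ the function $h+sg$ is nonnegative, hence subharmonic, inside $\Gamma_j$. Summing the last inequality over the long extensions of a given word, we see that the Riesz measures of $h+sg$ and $sg$ agree on all the sets $E_u$. So $h$ is harmonic across $E$, and $h=0$ by \eqref{unique}.

By \eqref{maxprinciple}, $\max_E|h/g|$ depends continuously on $h$. Being positive, it is bounded below on the compact family $\cK_{L'}$. In view of \eqref{osc}, there is then $\ell$ such that every function in $\cK_{L'}$ has $|h/g|\ge c$ on some $E_v$ with $|v|=\ell$.

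Now let $h\in\cK_L$, and apply this to $h\circ\phi_u/\|h\circ\phi_u\|$, using Lemma \ref{lem:doubling}. Since $g\circ\phi_u\le Cg$ inside $\Gamma_{t(u)}$, every word $u$ has an extension $uv$, $|v|=\ell$, such that
$$
|h/g|\ge c\,(L')^{-|u|}\quad\text{on }E_{uv}\,.
$$
By \eqref{decay}, $\omega(uv)\ge Q^{-\ell}\omega(u)$. Using this successively for $|u|=\ell,2\ell,\dots,k\ell$, we get
$$
\omega\bigl\{|h/g|<c\,(L')^{-k\ell}\bigr\}\le(1-Q^{-\ell})^k\,,\qquad k\ge1\,,
$$
which proves the statement.
\end{proof}

\subsection{Global analysis}

We now show that the harmonic measures of the pieces of $E$ do not concentrate near any single value. The first case of the proof plays the role of Dolgopyat's non-integrability condition \cite{Dolgopyat}; compare also the use of nonlinearity in \cite{BD}. The invariant harmonic function in the second case is familiar from rigidity theorems for harmonic measure \cite{MV,Zdunik}.

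\begin{proposition}\label{prop:spread}
If $E$ is not exceptional, there is $\eta_1>0$ such that for every $k\ge1$, every word $w$ and every interval $I\subset\R$ of length $e^{-k}$,
\begin{equation}\label{spread}
\sum_{|u|=k,\ \log\omega(uw)\in I}\omega(u)\le Ce^{-\eta_1k}\,.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $k$ is large.

\smallskip
\emph{Case 1: for some $j$, the functions $g_u$ with $t(u)=j$ have no limit as $|u|\to\infty$.}

By compactness and \eqref{memory}, there are two words $b$, $b'$ of the same length $\ell$, ending at $j$, such that $\|g_{yb}-g_{y'b'}\|\ge c$ for all $y,y'$. Both functions have flux $1$, so $|1-\lambda|\le C\|g_{yb}-\lambda g_{y'b'}\|$. It follows that
$$
\|g_{yb}-\lambda g_{y'b'}\|\ge c\,(1+|\lambda|)\,,\qquad\lambda\in\R\,.
$$
Thus all these differences have norm at least $c$, and after normalization they belong to a single family $\cK_L$.

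Let $k_1\isdef\lfloor\delta k\rfloor$, with $0<\delta<1/2$ to be chosen. Write $u=u_1u_2$ with $|u_1|=k_1$, and set
$$
\Lambda(u_2)\isdef\{u_1:\ |u_1|=k_1\,,\ \log\omega(u_1u_2w)\in I\}\,.
$$
Call $u_2$ \emph{bad} if $\Lambda(u_2)$ contains two words of the form $ybs$ and $y'b's$ with the same ending $s$. In that case $\omega(ybsu_2w)/\omega(y'b'su_2w)=1+\mathcal O(e^{-k})$, and \eqref{gibbs} gives
$$
\left|\frac{g_{yb}-\lambda g_{y'b'}}{g}\right|\le C\theta^{k/2}\quad\text{on }E_{su_2}\,,\qquad\lambda\isdef\frac{\omega(y'b')}{\omega(yb)}\,.
$$
For fixed $y,y',s$, Proposition \ref{prop:small} bounds the sum of $\omega(su_2)$ over such $u_2$ by $C\theta^{\eta k/2}$. We have $\omega(su_2)\ge cQ^{-k_1}\omega(u_2)$, and there are at most $k_1|\cA|^{2k_1}$ triples $(y,y',s)$. Therefore, if $\delta$ is small enough,
\begin{equation}\label{bad}
\sum_{u_2\text{ bad}}\omega(u_2)\le Ck_1\left(Q|\cA|^2\right)^{k_1}\theta^{\eta k/2}\le Ce^{-ck}\,.
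\end{equation}

Suppose that $u_2$ is not bad. Choose a word $u_1$ of length $k_1$ at random with probabilities $\omega(u_1)$, and read it from right to left. By \eqref{quasi} and the choice of $\ell_0$, the probability that it ends with a given word $s$ is comparable to $\omega(s)$, provided that $1\le|s|\le k_1-\ell_0$.

Given $s$, take a word $d$ of length $\ell_0$ from $j$ to $i(s)$. As long as $|s|\le k_1-\ell-2\ell_0$, each of the endings $bds$ and $b'ds$ has conditional probability at least $c$. At least one of them does not occur in $\Lambda(u_2)$. Revealing $\ell+\ell_0$ letters at a time, we conclude that
$$
\sum_{u_1\in\Lambda(u_2)}\omega(u_1)\le C(1-c)^{k_1/(\ell+\ell_0)}\,.
$$
This estimate, \eqref{bad} and \eqref{quasi} give \eqref{spread}.

\smallskip
\emph{Case 2: for every $j$, the functions $g_u$ with $t(u)=j$ converge as $|u|\to\infty$.}

The limits define a bounded function $g^*$ on $\bigcup_jD_j$. It belongs to each $\cH_j$, has flux $1$, and is comparable to $g$ inside each $\Gamma_j$. Passing to the limit in $g_u\circ\phi_a=\cF(g_u\circ\phi_a)\,g_{ua}$, we find $p_a>0$ such that $g^*\circ\phi_a=p_ag^*$. Hence
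$$
g^*\circ\phi_u=p_u\,g^*\,,\qquad p_u\isdef p_{a_1}\cdots p_{a_k}\asymp\omega(u)\,,\qquad u=a_1\dots a_k\,.
$$

Suppose that $g$ and $g^*$ are proportional on some $D_j$. Then $g\circ\phi_u=p_ug$ for every word $u$ from $j$ to $j$, and $p_u<1$ if $u$ is long. Taking Riesz measures gives \eqref{exceptional} with $O=E_u$, contrary to the assumption. So $g$ and $g^*$ are linearly independent on each $D_j$. Consequently, the restrictions of all the functions $g^*-\lambda g$, $\lambda\in\R$, have norm at least $c$, and after normalization they belong to a single $\cK_L$.

By \eqref{osc} applied to $g^*$,
$$
\frac{g^*}g=\frac{p_up_w}{\omega(uw)}+\mathcal O(\theta^k)\quad\text{on }E_u\,,\qquad|u|=k\,.
$$
Fix $\xi\in I$. If $\log\omega(uw)\in I$, then $|g^*/g-\lambda|\le C\theta^k$ on $E_u$, where $\lambda=p_up_we^{-\xi}$. The product $p_u$ takes at most $(k+1)^{|\cA|}$ values. Proposition \ref{prop:small} now bounds the sum in \eqref{spread} by $C(k+1)^{|\cA|}\theta^{\eta k}$.
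\end{proof}

\subsection{Final counting}

We measure the absence of resonances in degree $n$ at a point $x\in E$ by
$$
\mathcal S_n(x)\isdef\sum_{k=1}^\infty\sin^2\bigl(\pi n\,\omega(x|k)\bigr)\,.
$$
The next proof combines Proposition \ref{prop:spread} with the counting argument of Erd\H{o}s \cite{Erdos} and Kahane \cite{Kahane}. That argument usually discards a small set of parameters. Here $n$ is fixed, and we discard a small set of points $x$.

\begin{proposition}\label{prop:nonresonance}
If $E$ is not exceptional, then for all $n\ge2$,
$$
\omega\{x\in E:\ \mathcal S_n(x)<c\log n\}\le Cn^{-c}\,.
$$
\end{proposition}

\begin{proof}
Let $n$ be large. For $x\in E$, let $T$ be the first index with $n\,\omega(x|T)\le1$. The words $x|T$, which we call \emph{terminal}, define a partition of $E$. By \eqref{decay}, their lengths lie between $\log n/\log Q$ and $C\log n$.

Put $s\isdef\lfloor\delta\log n\rfloor$ and $k\isdef\lfloor s\log(1/\theta)\rfloor\le s$. Here $\delta>0$ is so small that $T>2s$ and $Q^s\theta^{T-2s}\to0$ as $n\to\infty$, uniformly over terminal words. Write a terminal word as $uvw$, with $|u|=k$ and $|w|=s$. Let $w_i$ be $w$ with its last $i$ letters deleted, and define
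$$
Y_i\isdef n\,\omega(uvw_i)\quad(0\le i\le s)\,,\qquad\rho_i\isdef\frac{\omega(vw_{i+1})}{\omega(vw_i)}\in[1,Q]\quad(0\le i<s)\,.
$$
The numbers $\rho_i$ do not depend on $u$. By \eqref{quasi} and \eqref{decay},
\begin{equation}\label{Ybounds}
Q^{-1}<Y_0\le1\,,\qquad Y_i\le Q^s\,,\qquad Y_s\ge c\,\theta^{-s}\,.
\end{equation}
Let $\varepsilon\isdef1/(2Q+5)$. By \eqref{gibbs}, $Y_{i+1}=\rho_iY_i\,(1+\mathcal O(\theta^{|v|}))$, so $|Y_{i+1}-\rho_iY_i|\le\varepsilon$ for large $n$. If $K_i$ is an integer nearest to $Y_i$, it follows that
\begin{equation}\label{EK}
|K_{i+1}-\rho_iK_i|\le\varepsilon+\dist(Y_{i+1},\Z)+Q\dist(Y_i,\Z)\,.
\end{equation}

Let $\varkappa>0$ be small. Call the terminal word \emph{resonant} if $\dist(Y_i,\Z)>\varepsilon$ for at most $\varkappa s$ indices $i$. If it is not resonant, then $\mathcal S_n\ge4\varepsilon^2\varkappa s$ on $E_{uvw}$. It remains to bound the total measure of the resonant words.

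Fix $vw$. By \eqref{EK}, a given $K_i$ leaves at most $2Q+3$ possibilities for $K_{i+1}$. It leaves at most one if both distances in \eqref{EK} are at most $\varepsilon$. Since $K_0\in\{0,1\}$, the number of values of $K_s$ arising from resonant words is at most
$$
2\,(2Q+3)^{2\varkappa s}\sum_{i\le\varkappa s}\binom{s+1}{i}\le Ce^{\eta_1k/2}\,,
$$
provided that $\varkappa$ is small enough.

By \eqref{Ybounds}, each value of $K_s$ confines $\log\omega(uv)=\log(Y_s/n)$ to an interval of length $C\theta^s\le Ce^{-k}$. Proposition \ref{prop:spread} shows that the sum of $\omega(u)$, over all $u$ for which $uvw$ is terminal and resonant, is at most $Ce^{-\eta_1k/2}$. We multiply by $\omega(vw)$, use \eqref{quasi}, and sum over $vw$. There are at most $C\log n$ possible lengths, so the resonant words have total measure at most $Ce^{-\eta_1k/2}\log n\le Cn^{-c}$.
\end{proof}

\section{Asymptotic analysis of the extremal norms}\label{sec:norms}

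Following Widom \cite{Widom}, we associate with a polynomial a multivalued function on $\Omega$ whose modulus is single-valued. Each annulus around which this function has nontrivial monodromy improves the maximum principle by a fixed factor.

\begin{proposition}\label{prop:norm}
For every conformal Cantor repeller there is $c_0>0$ such that each monic polynomial $P$ of degree $n\geq 1$ satisfies
\begin{equation}\label{norm}
\capa(E)^n\le\int_E|P|\,e^{-c_0\mathcal S_n}\,d\omega\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $\Pi:\D\to\Omega$ be a universal covering map with $\Pi(0)=\infty$. Since $\capa(E)>0$, the map $\Pi$ has radial limits $\Pi^*\in E$ almost everywhere, and $\Pi^*$ carries the harmonic measure of $\D$ at $\zeta$ to the harmonic measure $\omega_{\Pi(\zeta)}$ of $\Omega$ at $\Pi(\zeta)$; see \cite[Chapter 2]{Fisher}.

Let $B$ be holomorphic in $\D$ with $|B|=e^{-G\circ\Pi}$. Deck transformations multiply $B$ by unimodular constants, and one positive turn along $\Gamma_u$ multiplies it by $e^{-2\pi i\omega(u)}$. The function $\Psi\isdef(P\circ\Pi)B^n$ is holomorphic and bounded, with
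$$
|\Psi(0)|=\capa(E)^n\,,\qquad|\Psi^*|\le|P\circ\Pi^*|\quad\text{a.e.}
$$

Fix $k$. For $|w|=k$, let $\Psi_w$ be the Poisson integral of $\Psi^*\mathbf 1_{\{\Pi^*\in E_w\}}$. Then $\Psi=\sum_w\Psi_w$, and each $\Psi_w$ has the same multipliers as $B^n$. We regard $\Psi_w$ as a multivalued complex harmonic function on $\Omega$. Its modulus is single-valued and subharmonic, and
$$
|\Psi_w(z)|\le H_w(z)\isdef\int_{E_w}|P|\,d\omega_z\,.
$$
The function $H_w$ is positive and harmonic in $\Omega$, and it tends to $0$ at the points of $E\setminus E_w$.

Let $u$ be a prefix of $w$, and suppose that $|\Psi_w|\le MH_w$ in $A_u$, with $M>0$. Take $z\in\Gamma_u$ and a branch of $\Psi_w$ at $z$. After multiplication by a unimodular constant, $\Psi_w(z)=\rho MH_w(z)$ with $0\le\rho\le1$. The function $MH_w-\Re\Psi_w$ is nonnegative and harmonic on the universal cover of $A_u$. We compare its values before and after one turn along $\Gamma_u$ by Harnack's inequality, whose constant $C_0>1$ does not depend on $u$ or $z$. This gives
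$$
C_0(1-\rho)\ge1-\rho\cos\bigl(2\pi n\,\omega(u)\bigr)\ge\sin^2\bigl(\pi n\,\omega(u)\bigr)\,.
$$
Thus, with $c_0\isdef1/C_0$,
$$
|\Psi_w|\le M\,e^{-c_0\sin^2(\pi n\omega(u))}\,H_w\quad\text{on }\Gamma_u\,.
$$
Both sides tend to $0$ at the points of $E$ outside $\Gamma_u$. By the maximum principle, the inequality holds in the whole part of $\Omega$ outside $\Gamma_u$. This region contains $\infty$ and the annuli of all shorter prefixes of $w$.

Start with $u=w$ and $M=1$, and repeat the argument for shorter and shorter prefixes. We obtain
$$
|\Psi_w(\infty)|\le\int_{E_w}|P(x)|\exp\Bigl(-c_0\sum_{l=1}^k\sin^2\bigl(\pi n\,\omega(x|l)\bigr)\Bigr)\,d\omega(x)\,.
$$
Summing over $w$ and letting $k\to\infty$, we arrive at \eqref{norm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:nonresonance}, there is $\alpha>0$ such that
$$
\int_Ee^{-c_0\mathcal S_n}\,d\omega\le Cn^{-\alpha}\,,\qquad n\ge1\,.
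$$
Together with \eqref{norm}, this gives the bound for $W_n$. Since $0\le e^{-c_0\mathcal S_n}\le1$, H\"older's inequality in \eqref{norm} yields
$$
\capa(E)^n\le\|P\|_{L^p(\omega)}\left(Cn^{-\alpha}\right)^{1-1/p}\,,
$$
which is the bound for $W_{n,p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classes}]
These sets are conformal Cantor repellers for the standard maps. In \emph{(i)}, $f=S_i^{-1}$ near $S_i(E)$. In \emph{(ii)}, $f$ is given in each Schottky disc by the generator, or inverse of a generator, that maps it onto the exterior of the paired disc. In \emph{(iii)}, $f$ is the rational map itself.

We first check that if $E$ is flat, then it lies on a circle or a line. In \emph{(iii)}, the commutation of $f$ with $\sigma$ shows that all periodic points in $E$ have real multipliers. Eremenko and van Strien \cite{EvS} proved that a rational map whose repelling cycles all have real multipliers is either a Latt\`es map or has its Julia set on a circle of the sphere. The first alternative is impossible here.

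In \emph{(i)} and \emph{(ii)}, let $S$ be one of the generating maps. Then $S(E)\subset E$, and $S$ has an attracting fixed point $x\in E$. Choose a M\"obius coordinate $\zeta$, vanishing at $x$, in which $S(\zeta)=\lambda\zeta$. The germs $\sigma\circ S$ and $S\circ\sigma$ agree on $E$, so they coincide. Writing $\sigma(\zeta)=\sum_{l\ge1}c_l\bar\zeta^{\,l}$, we get $c_l\bar\lambda^l=\lambda c_l$, whence $c_l=0$ for $l\ge2$. Thus, near $x$, the set $E$ lies on an $S$-invariant circle of the sphere. Iteration of $S$ shows that all of $E$ lies on this circle.

Consequently, in all cases $g$ is defined on the whole sphere. It is harmonic off $E\cup Z$ and has logarithmic poles of equal strength at the points of $Z$, where $Z=\{\infty\}$ if $E$ is not flat and $Z=\{\infty,\sigma(\infty)\}$ if it is.

Suppose that \eqref{exceptional} holds. Near a point of $O$, the iterate $f^k$ coincides with a rational function $R$. There $g\circ R-qg$ is even, vanishes on $E$, and has zero Riesz measure, so it is zero by \eqref{unique}. The compact set $E\cup Z\cup R^{-1}(E\cup Z)$ is totally disconnected, and hence its complement is connected. The identity
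$$
g\circ R=q\,g
$$
therefore holds throughout this complement. Comparing the poles, we find that $R^{-1}(Z)=Z$, and that $R$ has local degree $q>1$ at the points of $Z$.

In \emph{(i)} and \emph{(ii)} this is impossible, since $R$ is a M\"obius map. In \emph{(iii)} it shows that $\infty$ has a finite backward orbit under $f$. A rational map of degree $d\ge2$ has at most two such points. If it has two, it is conjugate to $z^{\pm d}$ and its Julia set is a circle. So $\infty$ is the only one, $f^{-1}(\infty)=\{\infty\}$, and $f$ is a polynomial, contrary to the assumption.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rigidity}]
If $f$ is a polynomial of degree $d$, the leading coefficient of $f^k$ has modulus $\capa(E)^{1-d^k}$. Since $f^k(E)=E$, we get
$$
W_{d^k}(E)\le\frac{\max_{z\in E}|z|}{\capa(E)}\,.
$$
Thus \emph{(a)} implies \emph{(b)}. Since $W_n\ge1$, \emph{(b)} implies \emph{(c)}. Finally, \emph{(c)} implies \emph{(a)} by Theorem \ref{thm:classes}.
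\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:real}]
The $L^2(\omega)$ norm of the monic orthogonal polynomial of degree $n$ is $a_1\cdots a_n$, and $W_{n,2}\le W_n$. The lower bound is therefore \eqref{main} with $p=2$, and the upper bound is \eqref{upper}. The middle-third Cantor set is covered by Theorem \ref{thm:classes}\,\emph{(i)}.
\end{proof}

\end{document}
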